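\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=(\arabic*)}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\GCH}{\ensuremath{\mathsf{GCH}}}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}}
\newcommand{\kk}{{}^\kappa\kappa}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\sub}{\subseteq}
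\newcommand{\st}{\;|\;}
\newcommand{\kla}[1]{\langle #1\rangle}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}

\begin{document}

\title[Club coding, tree preservation and uniformization]{Club coding, tree preservation and uniformization in generalized Baire space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the trees of size $\kappa$ that are preserved by iterations of a club coding forcing, and apply the results to generalized Baire space. We show that if $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$, then there is a ${<}\kappa$-directed closed, $\kappa^+$-c.c.~forcing after which every $\bPi^1_1$ relation on $\kk$ is uniformized by a $\bPi^1_1$ function. Thus, Kond\^o's theorem can be forced at every such $\kappa$, without large cardinals. The reduction property for $\bPi^1_1$ and the separation property for $\bSigma^1_1$ hold in the resulting model. Separation was known to be consistent for $\kappa=\omega_1$, while reduction was open.
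\end{abstract}
\maketitle

\section{Introduction}

This paper is motivated by three classical theorems on the first level of the projective hierarchy: the separation theorem for $\bSigma^1_1$, the reduction theorem for $\bPi^1_1$, and Kond\^o's uniformization theorem for $\bPi^1_1$ \cite{Kondo}. Each of them follows from the next. They can also be stated for the generalized Baire space $\kk$, where $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. This space carries the topology generated by initial segments, a set is $\bSigma^1_1$ if it is the projection of a closed set, and the other projective classes are defined as usual; see \cite{MV} and \cite{FHK}. A function \emph{uniformizes} a relation if it is contained in the relation and has the same domain. We identify functions with their graphs.

For uncountable $\kappa$, all three statements fail in $L$. There, comparing least witnesses gives the reduction property for $\bSigma^1_1$, and a class with a universal set cannot have both reduction and separation (by the proof of \cite[Proposition 22.15]{Kechris}). So the question is whether they are consistent. The best result we know of is due to Hoffelner \cite{HoffSep}, who recently forced $\bSigma^1_1$-separation for $\kappa=\omega_1$. He asks whether his method can be strengthened to give reduction, and whether it can be lifted to $\kappa>\omega_1$ \cite[Questions 1 and 3]{HoffSep}. Using a different coding, we reach both conclusions, and in fact the strongest of the three statements. The following is Theorem \ref{thm:Main}.

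\begin{thm*}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. There is a ${<}\kappa$-directed closed, $\kappa^+$-c.c.~forcing which forces that every $\bPi^1_1$ subset of $\kk\times\kk$ is uniformized by a $\bPi^1_1$ function. If $2^\kappa$ is regular, then the forcing can be chosen to have size at most $2^\kappa$.
\end{thm*}

Its main consequences are collected in Corollary \ref{cor:Consequences}:

\begin{cor*}
In the model of the theorem, the following hold in $\kk$.
\begin{enumerate}
\item $\bPi^1_1$ has the reduction property, even for sequences of $\kappa$ many sets.
\item Any two disjoint $\bSigma^1_1$ sets are separated by a $\bDelta^1_1$ set.
\item Every $\bSigma^1_2$ relation is uniformized by a $\bSigma^1_2$ function.
\end{enumerate}
\end{cor*}

L\"ucke \cite{Luecke} showed that any given subset of $\kk$ can be made $\bSigma^1_1$ by forcing. This suggests choosing one point in each nonempty section of a $\bPi^1_1$ relation, and coding all the other pairs into a $\bSigma^1_1$ set. The difficulty is that the coding makes new $\bSigma^1_1$ statements true, and so it may remove the chosen points from the relation.

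We control this by means of two ideas from the work of Fuchs and Minden \cite{FM}. The first is to treat the preservation of $\bPi^1_1$ statements by a class of forcings as the preservation of wide Aronszajn trees. They show that under \CH, the two are equivalent at $\omega_1$ for natural classes that add no reals \cite[Section 4]{FM}; the representation of $\bPi^1_1$ sets by such trees goes back to \cite{MV}. The second is to work with a property of forcings that survives forcing with another poset, so that the two extensions can be interchanged. They use this to prove that rigidity properties of Suslin trees are absolute to subcomplete extensions, upward and downward \cite[Sections 2 and 3]{FM}. Here, the interchange shows that the statement ``no forcing in our class adds a branch to $T$'' is absolute, in both directions, to extensions by forcings in the class.

Several other ingredients have precedents. Adding a generic sequence and then shooting clubs related to it, so that the whole iteration has a closed dense subset, is the method of Mekler and Shelah \cite{MS} and of the club coding of Asper\'o and Friedman \cite{AF}. Our iterations have restricted memory, as in Shelah \cite{Shelah}. The idea of coding the pairs that are not chosen, while shrinking a class of coding forcings until it reaches a fixed point, is due to Hoffelner, who used it to force reduction and uniformization for $\Pi^1_3$ sets of reals \cite{HoffRed}, \cite{HoffUnif}; see \cite{HoffGlobal} for related work in third order arithmetic.

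The new point is the way we choose among equally good candidates. We index our iterations by well-founded semilattices, so that every $x\in\kk$ belongs to a least intermediate model. If no new candidates for $x$ can be added, then we choose one in that model, and this choice is stable under amalgamation. Otherwise, we postpone the choice, and show that one can add a new candidate which no part of the iteration has ruled out.

Section \ref{sec:Coding} introduces the coding iterations and proves the facts about their factors that we need. In Section \ref{sec:Preservation}, we define classes of such iterations and analyze the trees they preserve. Section \ref{sec:Uniformization} contains the construction of the model.

\section{Coding iterations and their factors}
\label{sec:Coding}

For the rest of the paper, fix an uncountable cardinal $\kappa$ with $\kappa^{<\kappa}=\kappa$. In particular, $\kappa$ is regular. We begin with the generic sequence relative to which the coding takes place.

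\begin{definition}
The poset $\E$ consists of all sequences $e$ of length less than $\kappa$ such that for $\delta\in\dom(e)$, $e(\delta)$ is a subset of ${}^\delta\kappa$ of size less than $\kappa$. It is ordered by end-extension. If $E$ is the generic sequence added by $\E$, and $X\in\kk$ lies in some extension of $\V[E]$, then we let
\[S(X)=\{\delta<\kappa\st X\rest\delta\in E(\delta)\},\]
and we say that $X$ is \emph{coded} if $S(X)$ contains a club.
\end{definition}

The set of coded $X$ is $\bSigma^1_1$. Indeed, the pairs $\kla{X,w}$ such that $w\in\kk$ is a normal function with range contained in $S(X)$ form a closed set.

\begin{definition}
A \emph{coding iteration} consists of a well-founded partial order $\kla{I,\preceq}$ with least element $0$, whose members are called \emph{nodes}, together with, for each node $h\neq0$, a node $h^-\prec h$ and a $\P_{h^-}$-name $\dot X_h$ for an element of $\kk$. Here, $I_h=\{g\st g\preceq h\}$ and $\P_h=\P_{I_h}$, and the posets $\P_A$, for nonempty downward closed $A\sub I$, are defined by recursion as follows. A condition in $\P_A$ is a function $p$ such that
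\begin{enumerate}
\item $0\in\dom(p)\sub A$ and $|\dom(p)|<\kappa$,
\item $p(0)\in\E$,
\item if $0\neq h\in\dom(p)$, then $p(h)$ is a closed bounded subset of $\kappa$, and $p\rest I_{h^-}$ is a condition in $\P_{h^-}$ which forces that $p(h)\sub S(\dot X_h)$.
\end{enumerate}
We let $q\le p$ if $\dom(p)\sub\dom(q)$ and $q(h)$ end-extends $p(h)$ for all $h\in\dom(p)$.
\end{definition}

If $G\sub\P_I$ is generic, we write $G_A=G\cap\P_A$, $G_h=G_{I_h}$ and $M_h=\V[G_h]$, and $X_h$ denotes the interpretation of $\dot X_h$. Since the coordinates of conditions are ground model objects, compatibility is easy to describe.

\begin{observation}
\label{obs:Compatibility}
Let $p,q\in\P_I$, and suppose that for every $h\in\dom(p)\cap\dom(q)$, one of $p(h)$, $q(h)$ end-extends the other. Then the function $r$ on $\dom(p)\cup\dom(q)$ that takes the longer value at each node is the greatest lower bound of $p$ and $q$.
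\end{observation}

\begin{proof}
By induction on $h$, $r\rest I_h$ is a condition that extends $p\rest I_h$ and $q\rest I_h$. The point is that if $0\neq h\in\dom(r)$, then $r(h)$ is $p(h)$ or $q(h)$, and $r\rest I_{h^-}$ forces whatever $p\rest I_{h^-}$ or $q\rest I_{h^-}$ forces. Clearly, any common extension of $p$ and $q$ extends $r$.
\end{proof}

\begin{lemma}
\label{lem:Factors}
Let $A$ and $B$ be nonempty downward closed sets of nodes of a coding iteration, and let $G\sub\P_I$ be generic.
\begin{enumerate}
\item\label{item:Projection} $\P_A$ is a complete suborder of $\P_I$, and $p\mapsto p\rest A$ is a projection. The quotient is $\P_I/G_A=\{p\in\P_I\st p\rest A\in G_A\}$.
\item\label{item:Intersection} If $z\in\kk$ belongs to $\V[G_A]$ and to $\V[G_B]$, then $z\in\V[G_{A\cap B}]$.
\item\label{item:cc} $\P_I$ is $\kappa^+$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{item:Projection} is immediate from Observation \ref{obs:Compatibility}. The observation also shows that in $\V[G_{A\cap B}]$, the map $p\mapsto\kla{p\rest A,p\rest B}$ is a dense embedding of $\P_{A\cup B}/G_{A\cap B}$ into $(\P_A/G_{A\cap B})\times(\P_B/G_{A\cap B})$. So $G_A$ and $G_B$ are mutually generic over $\V[G_{A\cap B}]$, which gives \ref{item:Intersection}. For \ref{item:cc}, given $\kappa^+$ many conditions, we may assume that their domains form a $\Delta$-system. There are only $\kappa$ many possible restrictions to the root, so two of the conditions agree on their common domain, and these are compatible.
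\end{proof}

We show next that the iteration as a whole is highly closed.

\begin{definition}
A condition $p$ is \emph{flat}, of \emph{height} $\delta$, if $\dom(p(0))=\delta+1$, and whenever $0\neq h\in\dom(p)$, then $\max p(h)=\delta$ and $p\rest I_{h^-}$ decides $\dot X_h\rest\delta$.
\end{definition}

\begin{lemma}
\label{lem:Flat}
In any coding iteration, the following hold.
\begin{enumerate}
\item\label{item:Closed} Every nonempty directed set of fewer than $\kappa$ flat conditions has a flat lower bound.
\item\label{item:Dense} Every condition has flat extensions of arbitrarily large height.
\end{enumerate}
In particular, $\P_I$ adds no sequences of ordinals of length less than $\kappa$.
\end{lemma}

\begin{proof}
For \ref{item:Closed}, let $Z$ be such a set, and let $\delta$ be the supremum of the heights of its members. Suppose first that $\delta$ is attained. Then every member of $Z$ is extended by a member of height $\delta$, and any two members of height $\delta$ agree on their common domain. Their union is a flat condition, by the induction used for Observation \ref{obs:Compatibility}.

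Now suppose that $\delta$ is not attained. Let $D$ be the set of nonzero nodes that occur in the domain of some member of $Z$. For $h\in D$, the members of $Z$ that have $h$ in their domain decide longer and longer initial segments of $\dot X_h\rest\delta$. Let $x_h\in{}^\delta\kappa$ be the union of these. Given any set $e$ of size less than $\kappa$ with $\{x_h\st h\in D\}\sub e\sub{}^\delta\kappa$, define $r$ on $D\cup\{0\}$ by
\[r(0)=\bigcup_{p\in Z}p(0)\cup\{\kla{\delta,e}\},\qquad r(h)=\bigcup\{p(h)\st p\in Z,\ h\in\dom(p)\}\cup\{\delta\}.\]
By induction on $h$, $r\rest I_h$ is a condition below $p\rest I_h$ for all $p\in Z$. Namely, for $h\in D$, the condition $r\rest I_{h^-}$ forces that each $p(h)$ is contained in $S(\dot X_h)$, and that $\dot X_h\rest\delta=x_h\in e=E(\delta)$. So $r$ is a flat lower bound of $Z$. We call it the \emph{limit of $Z$ determined by $e$}.

For \ref{item:Dense}, fix a well-order of $I$ that extends $\preceq$. We prove the claim for $\P_A$, by induction on the nonempty initial segments $A$ of this well-order. It is clear for $A=\{0\}$.

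Suppose that the claim holds for $A$, let $h$ be the next node, and let $p\in\P_{A\cup\{h\}}$. We may assume that $h\in\dom(p)$. By \ref{item:Closed} and the inductive hypothesis, $\P_A$ adds no short sequences. So there is a decreasing sequence $\kla{q_n\st n<\omega}$ of flat conditions in $\P_A$ below $p\rest A$, with strictly increasing heights $\delta_n>\sup p(h)$, such that $q_{n+1}$ decides $\dot X_h\rest\delta_n$. We can take $\delta_0$ as large as we like. Let $\delta=\sup_n\delta_n$, and let $q$ be the limit of this sequence determined by a set $e$ which also contains the union of the values decided for the $\dot X_h\rest\delta_n$. By Lemma \ref{lem:Factors}\ref{item:Projection}, $q\rest I_{h^-}$ already forces that $\dot X_h\rest\delta$ is that union. So $q\cup\{\kla{h,p(h)\cup\{\delta\}}\}$ is a flat extension of $p$.

Finally, let $A$ have limit order type, of cofinality $\mu$, and let $p\in\P_A$. If $\mu\ge\kappa$, then $\dom(p)$ is contained in a proper initial segment of $A$, and we are done. Otherwise, let $\kla{A_i\st i\le\mu}$ be a continuous increasing sequence of initial segments with $A_\mu=A$. We choose a decreasing sequence of flat conditions $q_i\in\P_{A_i}$ with $q_i\le p\rest A_i$, starting at any desired height. At successor steps, we apply the inductive hypothesis to the greatest lower bound of $q_i$ and $p\rest A_{i+1}$. At limit steps, we use the lower bound constructed in \ref{item:Closed}. Then $q_\mu$ is as required.
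\end{proof}

The freedom to choose $e$ also shows that nothing is coded by accident.

\begin{lemma}
\label{lem:Exact}
Let $G$ be generic for a coding iteration. In $\V[G]$, an element $X$ of $\kk$ is coded iff $X=X_h$ for some node $h\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Flat}, the union of the sets $p(h)$, for $p\in G$, is a club contained in $S(X_h)$.

For the converse, suppose that $p$ forces that $\dot C$ is a club contained in $S(\dot X)$, and that $\dot X\neq\dot X_h$ for all $h\neq 0$. Choose a decreasing sequence of flat conditions $p_n\le p$, with strictly increasing heights $\delta_n$, such that $p_{n+1}$ forces that $\dot C$ meets the interval $(\delta_n,\delta_{n+1})$, and that $\dot X\rest\delta_{n+1}\neq\dot X_h\rest\delta_{n+1}$ for every nonzero $h\in\dom(p_n)$. This is possible because $\kappa$ remains regular, so that we can first decide a bound for the fewer than $\kappa$ many witnesses needed. Let $\delta=\sup_n\delta_n$, and let $r$ be the limit of this sequence determined by $e=\{x_h\st h\in D\}$, in the notation of the previous proof. Then $r$ forces that $\delta\in\dot C$ and that $\dot X\rest\delta\notin e=E(\delta)$, a contradiction.
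\end{proof}

\section{Legal plans and the preservation of wide Aronszajn trees}
\label{sec:Preservation}

Adapting the terminology of \cite{FM}, we call a tree of size at most $\kappa$ a \emph{wide Aronszajn tree} if it has no cofinal branch, by which we mean a branch of length $\kappa$. We first reduce the uniformization problem to a problem about a single family of such trees. Fix in $\V$ an enumeration $\kla{s_\alpha\st\alpha<\kappa}$ of all pairs $\kla{u,v}$ of members of ${}^{<\kappa}\kappa$ of equal length. By Lemma \ref{lem:Flat}, it lists all such pairs in every model we will consider.

\begin{definition}
For $x,y\in\kk$, let $T(x,y)$ be the tree of all $v\in{}^{<\kappa}\kappa$ for which there are no $\gamma\le\lh(v)$ and $\alpha<\kappa$ with $x(\alpha)\neq0$ and $s_\alpha=\kla{y\rest\gamma,v\rest\gamma}$. We say that $y$ is a \emph{solution} for $x$ if $T(x,y)$ is a wide Aronszajn tree.
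\end{definition}

\begin{observation}
\label{obs:Universal}
For every $\bPi^1_1$ set $B\sub\kk\times\kk$, there is a continuous $f:\kk\to\kk$ such that $\kla{a,y}\in B$ iff $y$ is a solution for $f(a)$.
\end{observation}

\begin{proof}
Let $R$ be a tree on $\kappa\times\kappa\times\kappa$ whose set of cofinal branches projects to the complement of $B$. If $s_\alpha=\kla{u,v}$, let $f(a)(\alpha)$ be $0$ if $\kla{a\rest\lh(u),u,v}\in R$, and $1$ otherwise. Then $f$ is continuous, and $w$ is a cofinal branch of $T(f(a),y)$ iff $\kla{a,y,w}$ is a cofinal branch of $R$.
\end{proof}

For $x,y\in\kk$, define $x*y\in\kk$ by $(x*y)(\alpha)=\pi(x(\alpha),y(\alpha))+1$, where $\pi$ is the G\"odel pairing function. The constant function $\bar0$ is not of this form. In an extension by a coding iteration, we say that the iteration \emph{rejects} $\kla{x,y}$ if $X_h=x*y$ for some node $h$. Our goal is an iteration that rejects every pair, except for one solution for each $x$ that has any.

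Fix a regular cardinal $\lambda>\kappa$ with $\lambda^\kappa=\lambda$. This will be the length of the construction.

\begin{definition}
A \emph{diagram} is a coding iteration whose set of nodes is a subset of $\lambda$ of size less than $\lambda$, and in which any two nodes $g,h$ have a greatest lower bound $g\wedge h$, together with, for each node $h$, a $\P_h$-name for a well-order $\lhd_h$ of $\kk$. A \emph{plan} is a diagram with a greatest node, its \emph{top}.

If $h$ is a node of a diagram $\bd$, then the \emph{cone} $\bd_h$ is the plan obtained by restricting $\bd$ to $I_h$. We write $\bp\sqsubseteq\bd$ if $\bp$ is a cone of $\bd$.
\end{definition}

The order $\preceq$ need not agree with the order of the ordinals. We take all names from some fixed large $H_\theta$, so that the diagrams form a set. We write $\P_\bp$ for the poset of a plan $\bp$, and $M_\bp$ for its generic extension. Assertions about $M_\bp$ are understood to be forced by the trivial condition. An \emph{isomorphism} of diagrams is a bijection of their nodes that preserves $\preceq$ and the map $h\mapsto h^-$, and that carries the names of one diagram to those of the other.

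We will use three ways of building diagrams.
\begin{enumerate}
\item \emph{Attaching.} Let $k$ be a node of $\bd$, and let $\bq$ be a plan with $\bd_k\sqsubseteq\bq$. Replace the nodes of $\bq$ outside $I_k$ by ordinals not used in $\bd$, and take the union of $\bd$ and this copy of $\bq$. Fewer than $\lambda$ many plans can be attached at once, at various nodes of $\bd$, using pairwise disjoint sets of new nodes.
\item \emph{Unions.} Take the union of an increasing sequence of fewer than $\lambda$ many diagrams, each of which is downward closed in the later ones.
\item \emph{Capping.} Add a new greatest node $t$, with $t^-=0$, $X_t=\bar0$ and any $\lhd_t$.
\end{enumerate}
Each operation produces a diagram in which the given diagrams, or their copies, are downward closed. In particular, well-foundedness is preserved. To see that greatest lower bounds exist after attaching, let $g$ and $g'$ be new nodes from different copies, attached at $k$ and $k'$. Their common lower bounds lie in $\bd$, and the greatest one is $(g\wedge k)\wedge(g'\wedge k')$, where the inner meets are computed in the copies and the outer one in $\bd$. If $g'$ is a node of $\bd$, it is $(g\wedge k)\wedge g'$. Note also that a new node attached at $k$ can lie above a node $t$ of $\bd$ only if $t\preceq k$.

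\begin{definition}
Let $\bb$ be a plan. A diagram $\bd$ is \emph{over} $\bb$ if $\bb\sqsubseteq\bd$ and every node of $\bd$ outside $\bb$ lies above the top of $\bb$. The \emph{upper nodes} of $\bd$ are the top of $\bb$ and the nodes above it, and their cones are the \emph{upper cones}. If $\bp$ is a plan over $\bb$ and $z\in\kk\cap M_\bp$, then $z$ is \emph{born} at the least upper node $h$ with $z\in M_h$.
\end{definition}

There is a least such node, since $\preceq$ is well-founded, and since by Lemma \ref{lem:Factors}\ref{item:Intersection}, $z\in M_g\cap M_h$ implies $z\in M_{g\wedge h}$. For the same reason, this node does not change when $\bp$ is replaced by a plan $\bq\sqsupseteq\bp$ over $\bb$.

The next definition describes a system of choices that have already been made, not only in $M_\bb$, but in all its extensions by plans.

\begin{definition}
A \emph{rule} $F$ with \emph{base} $\bb$ assigns to every plan $\bp$ over $\bb$ a $\P_\bp$-name for a partial function $F_\bp$ from $\kk$ to $\kk$, in such a way that
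\begin{enumerate}
\item the assignment is invariant, up to forced equality, under isomorphisms that fix the nodes of $\bb$,
\item if $\bp\sqsubseteq\bq$ are plans over $\bb$, then $F_\bp$ is the restriction of $F_\bq$ to arguments in $M_\bp$.
\end{enumerate}
A plan $\bp$ is \emph{legal} for $F$ if it is over $\bb$ and it is forced that $\bp$ rejects no pair in $F_\bp$.
\end{definition}

\begin{observation}
\label{obs:Local}
Let $F$ be a rule with base $\bb$. Upper cones of legal plans are legal, and so are their images under isomorphisms fixing $\bb$. If all upper cones of a diagram over $\bb$ are legal, then this remains true after attaching legal plans at upper nodes, and capping such a diagram gives a legal plan.
\end{observation}

\begin{proof}
Whether the pair rejected by a node $h$ of $\bp$ belongs to $F_\bp$ is determined in the cone of $h$ if $h$ is an upper node, and in $\bb$ otherwise. The node added by capping rejects nothing.
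\end{proof}

Let $\bp$ be legal, and let $M_\bp=\V[G]$. A \emph{legal extension} of $M_\bp$ is a model $M_\bq=\V[H]$, where $\bq\sqsupseteq\bp$ is legal and $H\cap\P_\bp=G$. To say that some legal extension has a certain property means that there are such a plan $\bq$ and a condition in $\P_\bq/G$ forcing that property over $\V[G]$.

\begin{definition}
Let $\bp$ be legal for $F$. A pair $\kla{x,y}\in M_\bp$ is \emph{safe} (for $F$, in $M_\bp$) if $T(x,y)$ is a wide Aronszajn tree in every legal extension of $M_\bp$.
\end{definition}

In particular, if $\kla{x,y}$ is safe, then $y$ is a solution for $x$ in $M_\bp$. The following lemma is the place where two extensions are interchanged.

\begin{lemma}
\label{lem:Absolute}
Let $\bp\sqsubseteq\bp'$ be legal. A pair $\kla{x,y}\in M_\bp$ is safe in $M_\bp$ iff it is safe in $M_{\bp'}$.
\end{lemma}

\begin{proof}
Let $M_\bp=\V[G]$ and $M_{\bp'}=\V[G']$. Every legal extension of $M_{\bp'}$ is a legal extension of $M_\bp$, so safety is upward absolute.

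Conversely, suppose that $\bq\sqsupseteq\bp$ is legal and that $q\in\P_\bq/G$ forces that $T(x,y)$ has a cofinal branch. Attach a copy of $\bq$ to $\bp'$ at the top of $\bp$, and cap the result. By Observation \ref{obs:Local}, this gives a legal plan $\br\sqsupseteq\bp'$. The copy $q'$ of $q$ belongs to $\P_\br/G'$, since its restriction to the nodes of $\bp'$ lies in $G$. Any generic filter for this quotient that contains $q'$ induces a generic filter for $\P_\bq/G$ that contains $q$. So $q'$ forces that $T(x,y)$ has a cofinal branch, and the pair is not safe in $M_{\bp'}$.
\end{proof}

We can now state the properties that will be maintained throughout the construction. The last one says that no rejection made in the base can do harm later.

\begin{definition}
A rule $F$ with base $\bb$ is \emph{sound} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\bb$ is legal,
\item\label{S2} for every legal $\bp$, all pairs in $F_\bp$ are safe,
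\item\label{S3} in $M_\bb$, if $\bb$ rejects $\kla{x,y}$, then $x\in\dom(F_\bb)$ or $T(x,y)$ has a cofinal branch.
\end{enumerate}
A rule $F'$ with base $\bb'$ \emph{extends} $F$ if $\bb'$ is over $\bb$ and $F_\bp\sub F'_\bp$ for every plan $\bp$ over $\bb'$.
\end{definition}

Extension is transitive. If $F'$ extends $F$, then every plan that is legal for $F'$ is legal for $F$. Hence, in the extension by such a plan, every pair that is safe for $F$ is safe for $F'$.

\begin{lemma}
\label{lem:Limits}
Let $\mu$ be a limit ordinal, and let $\kla{F^\alpha\st\alpha<\mu}$ be a sequence of sound rules, each extending the earlier ones. Suppose that they all have the same base, or that $\mu<\lambda$. Then some sound rule extends all of them. In the first case, it can be chosen to have the same base.
\end{lemma}

\begin{proof}
Let $\bb_\alpha$ be the base of $F^\alpha$. In the first case, let $\bb$ be the common base, and otherwise obtain $\bb$ by capping the union of the $\bb_\alpha$. For $\bp$ over $\bb$, let $F_\bp=\bigcup_{\alpha<\mu}F^\alpha_\bp$. This is a rule extending each $F^\alpha$.

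A pair rejected by $\bb$ is rejected by $\bb_\alpha$ for all large $\alpha$. For these $\alpha$, it does not belong to $F^\alpha_{\bb_\alpha}$, and hence not to $F^\alpha_\bb$. This gives \ref{S1}, and \ref{S3} is inherited from the $F^\alpha$ in the same way. For \ref{S2}, if $\bp$ is legal for $F$, then any pair in $F_\bp$ belongs to some $F^\alpha_\bp$. So it is safe for $F^\alpha$, and therefore for $F$.
\end{proof}

We would like every $x$ that occurs in a safe pair to be in the domain of the rule. But the safe solutions for $x$ may be generic objects, none of which is distinguished in all extensions. The following notion allows for this.

\begin{definition}
\label{def:Saturated}
A rule $F$ is \emph{saturated} if for every legal $\bp$, the following holds in $M_\bp$. Suppose that $\kla{x,y}$ is safe, that $x\notin\dom(F_\bp)$, and that $x$ is born at $k$. Then there are a legal plan $\bq\sqsupseteq\bp_k$, different from $\bp_k$, and a condition in $\P_\bq/G_k$ which forces over $M_k$ that for some $y^*$, the pair $\kla{x,y^*}$ is safe and $x*y^*$ is born at the top of $\bq$.
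\end{definition}

\begin{lemma}
\label{lem:Saturation}
Every sound rule is extended by a sound, saturated rule with the same base.
\end{lemma}

\begin{proof}
Let $F$ be sound, with base $\bb$. For legal $\bp$, call $x\in M_\bp$ \emph{exhausted} in $M_\bp$ if there is a $y\in M_\bp$ such that $\kla{x,y}$ is safe, but no legal extension of $M_\bp$ contains a safe pair $\kla{x,y^*}$ with $y^*\notin M_\bp$.

We define a rule $F^+$ with base $\bb$. Given a plan $\bp$ over $\bb$, the function $F^+_\bp$ extends $F_\bp$ as follows. Let $x\in M_\bp$ be outside $\dom(F_\bp)$, and let $x$ be born at $k$. If $\bp_k$ is legal for $F$ and $x$ is exhausted in $M_k$, then $F^+_\bp(x)$ is the $\lhd_k$-least $y\in M_k$ such that $\kla{x,y}$ is safe for $F$ in $M_k$. Otherwise, $F^+_\bp(x)$ is undefined. This definition is invariant under isomorphisms fixing $\bb$, because the well-orders $\lhd_k$ are part of the plans. The value at $x$ depends only on $\bp_k$ and $G_k$, and $k$ does not change when $\bp$ is enlarged. So $F^+$ is a rule extending $F$.

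Let us check that $F^+$ is sound. If $\bp$ is legal for $F^+$, then all pairs in $F^+_\bp$ are safe for $F$ in $M_\bp$, by \ref{S2} for the old ones and by Lemma \ref{lem:Absolute} for the new ones. So they are safe for $F^+$, which gives \ref{S2}. Condition \ref{S3} persists. For \ref{S1}, suppose that $\bb$ rejects $\kla{x,y}$. If $x\in\dom(F_\bb)$, then $F^+_\bb(x)=F_\bb(x)\neq y$. If not, then $T(x,y)$ has a cofinal branch by \ref{S3}, so $\kla{x,y}$ is not safe, and it is not added to $F^+_\bb$.

Now iterate the operation $F\mapsto F^+$, using Lemma \ref{lem:Limits} at limit stages. For each plan $\bp$ and any nice $\P_\bp$-names $\dot x,\dot y$, the Boolean value of $\kla{\dot x,\dot y}\in F_\bp$ can only increase along this sequence. Since the plans form a set, we reach a sound rule, again called $F$, with $F^+=F$.

To see that this rule is saturated, let $\bp$, $x$, $y$ and $k$ be as in Definition \ref{def:Saturated}. Since $F^+=F$, $x$ is not exhausted in $M_k$. We claim that some legal extension of $M_k$ contains a safe pair $\kla{x,y^*}$ with $y^*\notin M_k$. If $y\notin M_k$, then $M_\bp$ is such an extension. If $y\in M_k$, then $\kla{x,y}$ is safe in $M_k$ by Lemma \ref{lem:Absolute}, and the claim follows because $x$ is not exhausted.

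Let $M_\br$ be such an extension, and let $x*y^*$ be born at the node $t$ of $\br$. Then $k\preceq t$, since $x\in M_t$, and $k\neq t$, since $y^*\notin M_k$. The plan $\bq=\br_t$ is legal, and $\kla{x,y^*}$ is safe in $M_t$, by Lemma \ref{lem:Absolute}. Some condition in $\P_\bq/G_k$ forces this situation, as required.
\end{proof}

\section{Uniformization, reduction and separation}
\label{sec:Uniformization}

A legal plan may reject solutions for an $x$ on which the rule is undefined. To make such a plan part of the base, we have to restore \ref{S3}. For each pair $\kla{x,y}$ of this kind, we will either add a branch to $T(x,y)$, or add a new safe solution for $x$. The plans that do this reject further pairs, so the process has to be repeated. What needs care is that the new solutions are not rejected along the way.

\begin{lemma}
\label{lem:Completion}
Let $F$ be a sound, saturated rule with base $\bb$, and let $\bp$ be legal. Then there is a legal plan $\bb'\sqsupseteq\bp$ such that in $M_{\bb'}$, every pair $\kla{x,y}$ rejected by $\bb'$ satisfies one of the following.
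\begin{enumerate}
\item\label{case:Dom} $x\in\dom(F_{\bb'})$.
\item\label{case:Branch} $T(x,y)$ has a cofinal branch.
\item\label{case:Fresh} For some $y^*$, the pair $\kla{x,y^*}$ is safe and is not rejected by $\bb'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build an increasing sequence of diagrams $\bd^n$ over $\bb$, all of whose upper cones are legal, starting with $\bd^0=\bp$. For a node $g$ outside $\bb$, let $\bar g$ be $g^-$ if this is an upper node, and the top of $\bb$ otherwise. So $\bar g$ is an upper node, $\bar g\prec g$, and $X_g\in M_{\bar g}$.

Suppose that $\bd^n$ is given, and let $g$ be a node of $\bd^n$ outside $\bb$. Work in $M_{\bar g}$, and say that $g$ \emph{needs attention} if $X_g=x*y$, where $x$ is not in the domain of the function that $F$ assigns to the cone of $\bar g$. In that case, there is a triple $\kla{k,\bq,q}\in\V$ such that $k\preceq\bar g$ is an upper node, $\bq\sqsupseteq\bd^n_k$ is legal, $q\in\P_\bq/G_k$, and one of the following holds.
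\begin{enumerate}[label=(\alph*)]
\item\label{alt:Branch} $k=\bar g$, and $q$ forces over $M_k$ that $T(x,y)$ has a cofinal branch.
\item\label{alt:Fresh} $x\in M_k$, $\bq\neq\bd^n_k$, and $q$ forces over $M_k$ that for some $y^*$, the pair $\kla{x,y^*}$ is safe and $x*y^*$ is born at the top of $\bq$.
\end{enumerate}
Indeed, if $\kla{x,y}$ is not safe, then we get \ref{alt:Branch} by definition, and if it is safe, then we get \ref{alt:Fresh} by saturation.

Back in $\V$, choose a maximal antichain in $\P_{\bar g}$, each member of which either forces that $g$ does not need attention, or forces that $g$ needs attention and that a specific triple $\kla{k,\bq,q}$ is as above. The antichain has size at most $\kappa$. For each of these triples, attach $\kappa$ many copies of $\bq$ at $k$. Let $\bd^{n+1}$ be the result of doing this for all $g$ at once. It has size less than $\lambda$, as $\lambda$ is regular, and its upper cones are legal by Observation \ref{obs:Local}. Finally, let $\bd$ be the union of the $\bd^n$, and obtain the legal plan $\bb'$ by capping $\bd$.

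We note the following property of the construction.
\begin{enumerate}[label=($*$)]
\item\label{star} If $t$ is a maximal node of $\bd^n$, then $t$ is a maximal node of $\bd$.
\end{enumerate}
For if a node attached at $k$ in the step from $\bd^m$ to $\bd^{m+1}$ lies above $t$, where $m\ge n$, then $t\preceq k$. But $k\prec g$ for some node $g$ of $\bd^m$, so $t$ was already not maximal in $\bd^m$.

Now let $G\sub\P_{\bb'}$ be generic, and let $X_g=x*y$. If $g$ is a node of $\bb$, then \ref{case:Dom} or \ref{case:Branch} holds by \ref{S3}. Otherwise, $g$ is a node of some $\bd^n$, and we may assume that $g$ needs attention, since \ref{case:Dom} holds if it does not. Let $\kla{k,\bq,q}$ be the triple attached to the member of our antichain that lies in $G$. In particular, $q\rest I_k\in G$. Any condition below $q\rest I_k$ has a domain of size less than $\kappa$, so this domain avoids the new nodes of one of the $\kappa$ many copies of $\bq$. By Observation \ref{obs:Compatibility}, the condition is compatible with the corresponding copy of $q$. It follows that $G$ contains one of the copies of $q$. Let $t$ be the top of the corresponding copy of $\bq$.

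In case \ref{alt:Branch}, $T(x,y)$ has a cofinal branch in $M_t$, so \ref{case:Branch} holds. In case \ref{alt:Fresh}, there is a $y^*$ such that $\kla{x,y^*}$ is safe in $M_t$ and $x*y^*$ is born at $t$. By Lemma \ref{lem:Absolute}, this pair is safe in $M_{\bb'}$. Suppose that it is rejected, say $X_h=x*y^*$. Then $h$ is a node of $\bd$. It is not a node of $\bb$, because $x*y^*\notin M_\bb$. So $x*y^*\in M_{\bar h}$, and this implies that $t\preceq\bar h\prec h$. But $t$ is a maximal node of $\bd^{n+1}$, contradicting \ref{star}. Thus \ref{case:Fresh} holds.
\end{proof}

The choices that were postponed can now be made.

\begin{corollary}
\label{cor:Step}
Let $F$ be a sound, saturated rule, and let $\bp$ be legal. Then $F$ is extended by a sound rule whose base has $\bp$ as a cone.
\end{corollary}

\begin{proof}
Let $\bb'$ be given by Lemma \ref{lem:Completion}. In $M_{\bb'}$, define a partial function $F^*$ as follows. If $x\notin\dom(F_{\bb'})$ and there is a $y^*$ such that $\kla{x,y^*}$ is safe for $F$ and not rejected by $\bb'$, let $F^*(x)$ be the least such $y^*$ in the well-order at the top of $\bb'$. For $\br$ over $\bb'$, let $F'_\br=F_\br\cup F^*$. This is a function, because $F_\br$ agrees with $F_{\bb'}$ on $M_{\bb'}$. So $F'$ is a rule with base $\bb'$ that extends $F$.

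Condition \ref{S1} holds because $\bb'$ is legal for $F$ and rejects no pair in $F^*$. If $\br$ is legal for $F'$, then all pairs in $F'_\br$ are safe for $F$, by \ref{S2} for $F$ and Lemma \ref{lem:Absolute}, and so they are safe for $F'$. This is \ref{S2}. Finally, \ref{S3} follows from Lemma \ref{lem:Completion}, since in case \ref{case:Fresh}, $x\in\dom(F'_{\bb'})$.
\end{proof}

\begin{theorem}
\label{thm:Main}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. There is a ${<}\kappa$-directed closed, $\kappa^+$-c.c.~forcing which forces that every $\bPi^1_1$ subset of $\kk\times\kk$ is uniformized by a $\bPi^1_1$ function. If $2^\kappa$ is regular, then the forcing can be chosen to have size at most $2^\kappa$.
\end{theorem}

\begin{proof}
Let $\lambda=2^\kappa$ if this cardinal is regular, and $\lambda=(2^\kappa)^+$ otherwise. In both cases, $\lambda$ is regular and $\lambda^\kappa=\lambda$. We construct sound rules $F^\alpha$ with bases $\bb_\alpha$, for $\alpha<\lambda$, each extending the earlier ones. For each $\alpha$, there are at most $\lambda$ many nice $\P_{\bb_\alpha}$-names for elements of $\kk$. By the usual bookkeeping, we can therefore arrange that each pair of such names is considered at some stage $\beta\ge\alpha$.

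Let $\bb_0$ be a plan whose only node is $0$, and let $F^0$ assign the empty function to every plan. At limit stages, use Lemma \ref{lem:Limits}. Given $F^\alpha$, let $\dot x,\dot y$ be the $\P_{\bb_\alpha}$-names considered at stage $\alpha$. By Lemma \ref{lem:Saturation}, let $\tilde F$ be a sound, saturated extension of $F^\alpha$ with base $\bb_\alpha$. Let $\bp$ result from $\bb_\alpha$ by adding a new greatest node $h$, where $h^-$ is the top of $\bb_\alpha$, $\lhd_h$ is arbitrary, and $\dot X_h$ is a name for
\[X_h=\begin{cases}\bar0&\text{if }\kla{x,y}\in\tilde F_{\bb_\alpha},\\ x*y&\text{otherwise.}\end{cases}\]
Then $\bp$ is legal for $\tilde F$. Let $F^{\alpha+1}$ be a sound extension of $\tilde F$ with $\bp\sqsubseteq\bb_{\alpha+1}$, as given by Corollary \ref{cor:Step}.

The union of the $\bb_\alpha$ is a coding iteration with at most $\lambda$ many nodes. Let $\P$ be its poset. By Lemmas \ref{lem:Factors} and \ref{lem:Flat}, the flat conditions form a dense suborder of $\P$ which is ${<}\kappa$-directed closed and $\kappa^+$-c.c., and which has size at most $\lambda$. This is the desired forcing.

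Let $G\sub\P$ be generic. By the chain condition and the regularity of $\lambda$, every element of $\kk$ in $\V[G]$ lies in some $M_{\bb_\alpha}$. The functions $F^\alpha_{\bb_\alpha}$ increase with $\alpha$. Let $U$ be their union. We make three claims about $\V[G]$.
\begin{enumerate}
\item\label{claim:Chosen} If $\kla{x,y}\in U$, then $y$ is a solution for $x$, and $\kla{x,y}$ is not rejected.
\item\label{claim:Others} If $\kla{x,y}\notin U$, then $\kla{x,y}$ is rejected.
\item\label{claim:Total} If $x$ has a solution, then $x\in\dom(U)$.
\end{enumerate}
For \ref{claim:Chosen}, note that $\kla{x,y}\in F^\alpha_{\bb_\alpha}$ for all large $\alpha$. For these $\alpha$, by \ref{S1} and \ref{S2}, the pair is not rejected by $\bb_\alpha$, and $T(x,y)$ has no cofinal branch in $M_{\bb_\alpha}$. So it has none in $\V[G]$. For \ref{claim:Others}, take a stage $\alpha$ at which names for $x$ and $y$ are considered. The function $\tilde F_{\bb_\alpha}$ of that stage is contained in $U$, so the node $h$ added at that stage rejects $\kla{x,y}$. For \ref{claim:Total}, let $y$ be a solution for $x$. If $\kla{x,y}\notin U$, then by \ref{claim:Others}, it is rejected by some $\bb_\alpha$. Since $T(x,y)$ has no cofinal branch, \ref{S3} gives $x\in\dom(F^\alpha_{\bb_\alpha})$.

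By \ref{claim:Chosen}, \ref{claim:Others} and Lemma \ref{lem:Exact},
\[U=\{\kla{x,y}\st x*y\ \text{is not coded}\},\]
and so $U$ is $\bPi^1_1$. By \ref{claim:Chosen} and \ref{claim:Total}, $U$ picks a solution for exactly those $x$ that have one. Now let $B\sub\kk\times\kk$ be any $\bPi^1_1$ set in $\V[G]$, and let $f$ be the continuous function given by Observation \ref{obs:Universal}. Then $\{\kla{a,y}\st\kla{f(a),y}\in U\}$ is a $\bPi^1_1$ function that uniformizes $B$.
\end{proof}

The remaining statements follow by the classical arguments.

\begin{corollary}
\label{cor:Consequences}
In the model of Theorem \ref{thm:Main}, the following hold in $\kk$.
\begin{enumerate}
\item\label{item:Reduction} If $\kla{B_i\st i<\kappa}$ is a sequence of $\bPi^1_1$ sets, then there are pairwise disjoint $\bPi^1_1$ sets $B^*_i\sub B_i$ with $\bigcup_{i<\kappa}B^*_i=\bigcup_{i<\kappa}B_i$.
\item\label{item:Separation} Any two disjoint $\bSigma^1_1$ sets are separated by a $\bDelta^1_1$ set.
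\item\label{item:Sigma12} Every $\bSigma^1_2$ relation is uniformized by a $\bSigma^1_2$ function.
\end{enumerate}
\end{corollary}

\begin{proof}
For \ref{item:Reduction}, let $\bar\imath$ be the constant function with value $i$. The relation $\{\kla{a,\bar\imath}\st i<\kappa,\ a\in B_i\}$ is $\bPi^1_1$, since $\bSigma^1_1$ contains the open sets and is closed under unions of size $\kappa$. Let $W$ be a $\bPi^1_1$ function uniformizing it, and let $B^*_i=\{a\st\kla{a,\bar\imath}\in W\}$.

For \ref{item:Separation}, let $A_0$ and $A_1$ be disjoint $\bSigma^1_1$ sets, and apply \ref{item:Reduction} to their complements $B_0$ and $B_1$. Then $B^*_0$ and $B^*_1$ partition $\kk$, so $B^*_1$ is $\bDelta^1_1$. It contains $A_0$ and is disjoint from $A_1$.

For \ref{item:Sigma12}, write the relation as $\{\kla{a,y}\st\exists z\ \kla{a,y,z}\in B\}$, with $B$ in $\bPi^1_1$. Identifying $\kk\times\kk$ with $\kk$, choose a $\bPi^1_1$ function $W\sub B$ which assigns a pair $\kla{y,z}$ to each $a$ for which there is one. Then $\{\kla{a,y}\st\exists z\ \kla{a,y,z}\in W\}$ is as required.
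\end{proof}

\begin{remark}
The forcing preserves cofinalities, and if $2^\kappa$ is regular, then it preserves the value of $2^\kappa$. Starting from $L$, we get a model of \GCH{} in which $\bPi^1_1$-uniformization holds for ${}^{\omega_1}\omega_1$. Since $\bSigma^1_1$-separation fails in $L$, it follows that $\bPi^1_1$-uniformization and $\bPi^1_1$-reduction for this space are independent of $\ZFC+\GCH$. Adding Cohen subsets of $\kappa$ first, we see that they are also consistent with $2^\kappa$ being arbitrarily large. Finally, Laver \cite{Laver} showed that a supercompact cardinal $\kappa$ can be made indestructible under ${<}\kappa$-directed closed forcing. So if a supercompact cardinal is consistent, then so is $\bPi^1_1$-uniformization at a supercompact $\kappa$.
\end{remark}

The function $U$ is defined from the generic sequence $E$, so our theorem is about the boldface classes. The proof does not give uniformization for the lightface class $\Pi^1_1$.

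\end{document}
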